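\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Copy}{\textsc{copy}}
\newcommand{\Conj}{\textsc{and}}
\newcommand{\Disj}{\textsc{or}}

\title{Unhappy Endings for Flip Distance in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every $\varepsilon>0$, it is NP-hard to approximate the flip distance between two triangulations of an $n$-vertex simple polygon within a factor of $n^{1/2-\varepsilon}$. The proof uses empty convex pentagons as shortcuts in the flip graph, arranged so that each shortcut becomes available only after others have been taken. In particular, flip distance in simple polygons has no constant-factor or polylogarithmic approximation unless $\mathrm{P}=\mathrm{NP}$.
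\end{abstract}

\section{Introduction}

A \emph{triangulation} of a simple polygon cuts it into triangles along diagonals. When two adjacent triangles form a convex quadrilateral, their common diagonal can be \emph{flipped} to the other diagonal of the quadrilateral. The triangulations and flips are the vertices and edges of the \emph{flip graph}, and distance in this graph is called \emph{flip distance}. The same definitions apply to planar point sets. In both settings the flip graph is connected and its diameter is at most quadratic~\cite{Law,HNU}, but it may have exponentially many vertices. For convex polygons, flip distance is the rotation distance between binary trees~\cite{STT}.

Eppstein~\cite{Epp} singled out the empty convex pentagon as the source of difficulty in computing these distances. He proved that the flip graph of a point set embeds isometrically into a hypercube exactly when the set has no such pentagon, and that distances can then be found in quadratic time. For other inputs he gave a polynomial-time lower bound based on matching, and pointed out that no efficient and accurate approximation was known.

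The exact problem has since been shown to be NP-complete for point sets~\cite{LP,Pil}, for polygons with holes~\cite{LP}, for simple polygons~\cite{AMP}, and recently for convex polygons~\cite{Dor}. It is fixed-parameter tractable in the distance~\cite{KSX}. Much less has been published about approximation. Convex polygons have an easy $2$-approximation~\cite{STT}. For simple polygons, cutting along the common diagonals and flipping each piece separately gives a ratio of $O(n)$, and we know of nothing better. Pilz~\cite{Pil} proved that the problem for point sets is APX-hard. The reduction of Aichholzer, Mulzer, and Pilz~\cite{AMP} for simple polygons starts from the rectilinear Steiner arborescence problem, which has an approximation scheme~\cite{LR}, and it gives no inapproximability bound.

In this paper we show that even a polynomially large error is unavoidable for simple polygons, unless $\mathrm{P}=\mathrm{NP}$. Our building block is the \emph{double chain} of Hurtado, Noy, and Urrutia~\cite{HNU}: two chains of $N$ sides that face each other. It has two extreme triangulations that are $N^2$ flips apart. If a further vertex sees both chains, and so forms empty pentagons with them, then $O(N)$ flips suffice. This shortcut underlies the reductions in~\cite{LP,Pil,AMP}. From~\cite{AMP} we also take the idea of attaching a double chain to the boundary of a polygon and aiming it at a single vertex, whose accessibility depends on the state of another double chain.

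We develop this dependence into a way of evaluating monotone circuits inside a polygon without holes. The elements of these circuits can be used only once, because an element that has been switched on may simply be left on. We therefore test a Boolean formula many times, with a fresh circuit each time and a single shared set of variables that are expensive to change. A satisfying assignment passes all the tests, while an unsatisfiable formula forces a variable to change during each test. The tests must run one after another, even if the flip sequence pays to override many circuit elements. We enforce this with a depth-robust graph. The reduction is directly from satisfiability and does not use probabilistically checkable proofs.

\section{New results}

We prove the following.
\begin{itemize}
\item Every monotone circuit on Boolean literals, in a normal form described in Section~\ref{sec:pockets}, can be represented by a simple polygon with a linear number of double chains. The shortcuts for these double chains depend on each other in the same way as the nodes of the circuit.
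\item For every $\varepsilon>0$, it is NP-hard to approximate flip distance in $n$-vertex simple polygons within a factor of $n^{1/2-\varepsilon}$. This holds even for estimating the distance, without finding a flip sequence.
\item The same is true when no three vertices are collinear. For polygons with $c$ convex vertices, approximation within a factor of $c^{1-\varepsilon}$ is NP-hard.
\end{itemize}
We do not determine the best possible exponent: a gap remains between $n^{1/2-\varepsilon}$ and the $O(n)$ upper bound.

\section{Geometric definitions}

Until Section~\ref{sec:general} we allow a polygon to have vertices with angle $\pi$. Triangulations use all vertices and have no degenerate triangles, and ``convex'' means strictly convex. We use two standard facts. The flip graph of a simple polygon is connected, even if it has collinear vertices, because every triangulation can be flipped to a constrained Delaunay triangulation~\cite{BE}. And any two triangulations of a convex $k$-gon are at most $2k$ flips apart.

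Let $e$ be a side of a simple polygon $P$. A point is \emph{in front of} $e$ if it lies in the open halfplane, bounded by the line of $e$, that contains the interior of $P$ next to $e$. It is \emph{behind} $e$ if it lies in the other open halfplane. In a triangulation, the \emph{apex} of $e$ is the third vertex of the triangle containing $e$.

A \emph{gate} is a pair $(A,B)$ of sides of $P$ that are opposite sides of a convex quadrilateral $Q\subset P$, whose other two sides are diagonals of $P$. These diagonals are the \emph{thresholds} of the gate. Cutting along them leaves $Q$ and two subpolygons, the \emph{wings}, one of which we designate as \emph{inner} and the other as \emph{outer}. Every vertex of $P$ belongs to exactly one wing. We use the following terms.
\begin{itemize}
\item The \emph{kernel} of the gate is the set of points in front of both $A$ and $B$. Its \emph{beam} is the set of points of the kernel that are visible from $Q$ within $P$. A \emph{key} is a vertex of $P$ in the beam.
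\item In a triangulation containing both thresholds, the gate is \emph{open} if the apex of $A$ is the outer endpoint of $B$, and \emph{shut} if it is the inner endpoint of $B$. These are its two \emph{states}.
\item A segment in $P$ \emph{passes through} the gate if it crosses both thresholds at interior points. Such a segment \emph{needs the gate open} if its inner endpoint is behind $A$ and in front of $B$, and its outer endpoint is behind $B$ and in front of $A$. It \emph{needs the gate shut} if the same holds with $A$ and $B$ exchanged.
\end{itemize}

Suppose that a family of vertex-disjoint gates has been chosen. We call their sides $A$ and $B$ \emph{heavy}. A \emph{route} for a key $p$ of a gate $g$ is a list of other gates $h_1,\dots,h_r$, with $1\le r\le 3$ and a state specified for each, such that:
\begin{enumerate}
\item[(R1)] Every segment from the quadrilateral of $g$ to $p$ lies in $P$, passes through $h_1,\dots,h_r$ in this order, needs each of them in the specified state, and meets no further gate.
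\item[(R2)] For $i<j$, the four vertices of $h_j$ are in front of the side of $h_i$ that $p$ is in front of, and behind the other side of $h_i$.
\end{enumerate}
We call $P$ a \emph{gated polygon} if no beam meets a heavy side, every key has a route, and cutting along all thresholds leaves only the quadrilaterals of the gates and other convex polygons, the \emph{chambers}. We fix a triangulation of each chamber. A choice of states for the gates then determines a \emph{standard} triangulation of $P$.

Finally, let $P^N$ be obtained from a gated polygon $P$ by subdividing every heavy side into $N$ equal parts. Each gate becomes a flat double chain. No triangle of a triangulation $T$ of $P$ has two heavy sides, so $T$ has a unique refinement to a triangulation $T^N$ of $P^N$. If $g=(A,B)$ is a gate and $\alpha$ and $\beta$ are parts of $A$ and $B$, then $(\alpha,\beta)$ is a gate of $P^N$ with the same kernel. Its keys are keys of $g$, and a segment that passes through $g$ also passes through $(\alpha,\beta)$.

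\section{Depth-robust graphs}

Erd\H{o}s, Graham, and Szemer\'edi~\cite{EGS} showed that a sparse directed acyclic graph can keep a long path after any fixed small fraction of its vertices is deleted. We need a deterministic construction. The one below follows Paul and Reischuk~\cite{PR} and Mahmoody, Moran, and Vadhan~\cite{MMV}, and we include its short proof.

\begin{lemma}
\label{lem:robust}
For $N=2^r\ge 2$ one can construct, in time polynomial in $N$, a graph on $\{1,\dots,N\}$ with $O(N\log^5N)$ edges, each directed from its smaller to its larger endpoint, in which every set of at least $3N/4$ vertices contains a directed path with at least $N/2$ vertices.
\end{lemma}

\begin{proof}
Let $\gamma=1/(4r)$. For $1\le i<r$, Alon, Goldreich, H{\aa}stad, and Peralta~\cite{AGHP} construct in polynomial time a multiset of $O((i/\gamma)^2)$ vectors in $\mathbb{F}_2^i$ on which every nontrivial character has average at most $\gamma$ in absolute value. Join two copies of $\mathbb{F}_2^i$ by an edge $xy$ whenever $x+y$ is in this multiset. The resulting bipartite graph $H_i$ has degree $O(r^4)$. By the expander mixing lemma, it has an edge between any two sets, one in each copy, that both have more than $\gamma2^i$ elements. Let $H_0$ be a single edge. Our graph consists of a copy of $H_i$ between the two halves of each dyadic block of length $2^{i+1}$, for each $i<r$.

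Fix a vertex set $S$. We claim that, in each dyadic block of length $2^i$, some path within $S$ omits at most $\gamma i2^i$ of the elements of $S$ in that block. This is clear for $i=0$. For a block of length $2^{i+1}$, take such paths in its two halves and let $k=\lfloor\gamma2^i\rfloor+1$. If one path has fewer than $k$ vertices, discard it. Otherwise join the paths by an edge from one of the last $k$ vertices of the first to one of the first $k$ vertices of the second. In either case at most $\gamma2^{i+1}$ further vertices are lost, which proves the claim. For $i=r$ the total loss is at most $N/4$.
\end{proof}

\section{Gates, pentagons, and keys}

We first show that a gate can be switched cheaply when the gates on one of its routes are in the right states. We then prove two lemmas that will serve as a converse.

\begin{lemma}
\label{lem:lift}
Let $T$ and $U$ be triangulations of a gated polygon that differ by a flip whose quadrilateral has $j$ heavy sides. Then $T^N$ and $U^N$ are at most $N^j$ flips apart.
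\end{lemma}

\begin{proof}
Heavy sides are disjoint, so all those of the quadrilateral belong to one pair of opposite sides. Let these two sides have $s$ and $t$ parts, so that $st=N^j$. The triangulations of the subdivided quadrilateral correspond to the ways of interleaving the $s$ triangles on one side with the $t$ triangles on the other. Exchanging two neighbors from different sides is a flip, and $st$ exchanges lead from one extreme interleaving to the other.
\end{proof}

\begin{lemma}
\label{lem:switch}
Let $T$ be a standard triangulation of a gated polygon with $M$ vertices, and let $U$ be obtained from $T$ by changing the state of one gate $g$. If $g$ has a key whose route consists of gates in their specified states, then $T^N$ and $U^N$ are $O(M+N)$ flips apart.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift} it suffices to go from $T$ to $U$ using $O(M)$ flips with no heavy side, $O(1)$ flips with one heavy side, and none with two. Let $p$ be the key and $h_1,\dots,h_r$ its route. Let $\Delta$ be the triangle spanned by $p$ and the nearer threshold of $g$. Our first goal is to make $\Delta$ a triangle of the triangulation.

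Let $C_0,\dots,C_r$ be the chambers crossed by $\Delta$, so that $h_i$ lies between $C_{i-1}$ and $C_i$ and $p$ is a vertex of $C_r$. Let $F_i$ be the side of $h_i$ that $p$ is in front of, and $E_i$ its other side. These lie on opposite sides of $\Delta$. By the definition of the needed state, the triangle on $F_i$ contains the threshold between $h_i$ and $C_i$. Write $F_i=ff'$ and write this threshold as $f't$. Put $v_r=p$. For $1\le i<r$, let $v_i$ be the vertex of $h_{i+1}$ that belongs to $C_i$ and lies on the same side of $\Delta$ as $F_i$. By (R2), $v_i$ is in front of $F_i$.

Using $O(M)$ flips inside the chambers, arrange that for each $i<r$ the convex hull of the two thresholds of $C_i$ met by $\Delta$ is a union of two triangles, and that for each $i\ge1$ the triangle $f'tv_i$ is present. The quadrilateral $ff'v_it$ is convex. Its angle at $f'$ is less than $\pi$ because $v_i$ is in front of $F_i$. Its angle at $t$ is less than $\pi$ because a single segment ending at $p$ meets $tf$, $tf'$, and $tv_i$ in this order. Flip $f't$, for each $i\ge 1$. Each of these flips has one heavy side, and the new triangle $ff'v_i$ on $F_i$ avoids the interior of $\Delta$.

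The triangles that now meet the interior of $\Delta$ form a simple polygon $R\supset\Delta$ with $O(1)$ vertices. Its heavy sides are among $E_1,\dots,E_r$. No two of these are sides of one convex quadrilateral, because $E_j$ is behind $E_i$ for $i<j$. So $O(1)$ flips inside $R$, each with at most one heavy side, produce $\Delta$.

As $p$ is in the kernel of $g$, the union of $\Delta$ with the quadrilateral of $g$ is a convex pentagon. Its five triangulations form a cycle of flips. One flip of the cycle changes the state of $g$ and has two heavy sides. The other four have one heavy side each, and they achieve the same change by going around the cycle the other way. Perform these four, and then undo all the earlier flips, none of which entered the quadrilateral of $g$.
\end{proof}

In the next two lemmas, $(\alpha,\beta)$ is a gate in an arbitrary simple polygon and $Q$ is its quadrilateral. We call a flip \emph{direct} for this gate if its quadrilateral is $Q$. The apex of $\alpha$ is always in front of $\alpha$ and visible from it. Hence the apex is a key if and only if it is in front of $\beta$.

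\begin{lemma}
\label{lem:wing}
If a flip moves the apex of $\alpha$ from one wing to the other, then the old or the new apex is a key, or the flip is direct.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the two apexes. The segment $xx'$ is the side opposite $\alpha$ in the flipped quadrilateral. It joins the two wings, so it meets both thresholds. If neither $x$ nor $x'$ is a key, then no point of $xx'$ is in front of $\beta$. The only points of the thresholds that are not in front of $\beta$ are the endpoints of $\beta$. Therefore $xx'$ contains $\beta$, and being an edge of a triangulation it equals $\beta$.
\end{proof}

\begin{lemma}
\label{lem:block}
Suppose that an edge $s$ of a triangulation passes through the gate, and that its endpoint in the wing $W$ is behind $\alpha$ and in front of $\beta$. Then the apex of $\alpha$ is a key or lies in the other wing.
\end{lemma}

\begin{proof}
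Let $a$ be the endpoint of $\alpha$ in $W$, and let $c$ be the point where $s$ crosses the threshold of $W$. Continuing into $W$, the edge $s$ crosses the line of $\alpha$ at a point $z$, which lies on the extension of $\alpha$ past $a$. The points $a$, $c$, and $z$ are all in front of $\beta$, and so is the triangle that they span.

Suppose that the apex $x$ is in $W$ and is not a key. Then $x$ is outside this triangle. The edge $ax$ runs in front of $\alpha$ and does not enter the interior of $Q$, so it leaves $a$ within the angle $caz$. It must therefore cross $cz$, which is part of $s$. But edges of a triangulation do not cross.
\end{proof}

\section{Pockets and circuits}
\label{sec:pockets}

A \emph{circuit} is a sequence of \emph{nodes}, beginning with the \emph{variables}. Every other node is a \Copy{} with one input, or an \Conj{} or \Disj{} with two distinct inputs. Inputs are earlier nodes, and a node is a \emph{reader} of each of its inputs. Each node has a \emph{sign} $\pm1$, which is $+1$ for variables. A reader of sign $+1$ receives the value of a variable, and a reader of sign $-1$ receives its negation. There are no other negations.

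Place the $i$th node, of sign $\sigma_i$, at the point $(\sigma_ii,i^2)$ of the standard parabola. The directions from a node $v$ to the other nodes are distinct and point to one side of the tangent at $v$, so they are linearly ordered. The horizontal direction separates the inputs of $v$ from its readers. If $v$ has two inputs, we name them so that this order is
\[
\text{\emph{far} input},\quad\text{\emph{near} input},\quad\text{readers}.
\]
The chord between abscissas $x$ and $x'$ has slope $x+x'$. It follows that if one input of $v$ is a variable, and the other is a non-variable node with the same sign as $v$, then the variable is the near input.

Every node $v$ will have a gate $g_v$. An \Conj{} or \Disj{} node will have a second gate $g'_v$, and an \Disj{} node a third gate $g''_v$. The \emph{entrance} of $v$, for a given reader, is the following list of gates and states. For a variable it is $g_v$, open if the reader has sign $+1$ and shut otherwise. For a \Copy{} or \Disj{} it is $g_v$, open. For an \Conj{} it is $g_v$ followed by $g'_v$, both open.

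\begin{lemma}
\label{lem:polygon}
From a circuit with $k$ nodes one can construct in polynomial time a gated polygon with $O(k)$ vertices and rational coordinates, in which the keys of the gates correspond exactly to the routes in the following table.
\begin{center}
\upshape
\begin{tabular}{lll}
\hline
type of $v$ & gate & route\\
\hline
variable & $g_v$ & (no key)\\
\Copy & $g_v$ & entrance of the input\\
\Conj & $g_v$ & entrance of the far input\\
 & $g'_v$ & $g_v$ open, then entrance of the near input\\
\Disj & $g_v$ & first key: entrance of the near input\\
 & $g_v$ & second key: $g''_v$ open\\
 & $g''_v$ & $g'_v$ open\\
 & $g'_v$ & $g_v$ shut, then entrance of the far input\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We start with one chamber, the convex hull of the nodes and the two points $(\pm(k+1),(k+1)^2)$. We use three small parameters $\delta\gg\delta'\gg\delta''>0$.

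\medskip\noindent\emph{Pockets.}
Suppose we are given a vertex $z$ of a chamber, a line meeting the chamber only at $z$, a direction called the \emph{axis}, and finitely many other directions. All of the directions must point to the chamber's side of the line. Choose affine coordinates in which $z$ is the origin, the line is the $x$-axis, and the axis is $(0,1)$. Each of the other directions has the form $(u,1)$, and we call it \emph{positive} or \emph{negative} according to the sign of $u$. We are free to exchange the two signs by a reflection. Choose $0<\eta\le1/2$ so that $\eta\le|u|\le1/\eta$ for all of these directions, and put $\theta=\eta^2/2$.

To \emph{grow a pocket} at $z$, replace $z$ by the segment from $(-1,0)$ to $(1,0)$, called the \emph{mouth}. Attach to it a new trapezoidal chamber whose other two vertices are the \emph{left and right corners} $(\mp(1+\theta),-\eta)$. Then shrink the mouth and the trapezoid toward $z$ by the factor $\delta$. The old chamber remains convex when $\delta$ is small. In the coordinates used before shrinking, the pocket has two properties.
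\begin{enumerate}
\item[(P1)] Both corners lie outside the closed strip $|x|\le1$.
\item[(P2)] The ray from the left corner in a positive direction $(u,1)$ crosses the mouth at abscissa $-1-\theta+\eta u\in[-1+\theta,-\theta]$, away from its endpoints. The symmetric statement holds for the right corner and the negative directions.
\end{enumerate}

\medskip\noindent\emph{Nodes.}
At each node $v$ grow a pocket, using the tangent to the parabola and the directions from $v$ to its inputs and readers. Its mouth will become $g_v$. We also designate a \emph{target}, which will be the key used by the readers of $v$. The sign conditions below can be met because of the order of the directions at $v$.
\begin{itemize}
\item For a variable, the axis is vertical in the original plane, and the readers of sign $+1$ are positive. Their target is the left corner. The target for the readers of sign $-1$ is the right corner.
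\item For a \Copy{}, the axis points to the input and the readers are positive. The target is the left corner.
\item For an \Conj{}, the axis points to the far input, and the near input and the readers are positive. Grow a second pocket at the left corner, using the line $x=-1-\theta$. Its axis is the direction of the near input, and the directions of the readers are positive for it. Its mouth will become $g'_v$, and its left corner is the target.
\item For an \Disj{}, the axis points to the near input, the readers are positive, and the far input is negative. The target is the left corner. Enlarge the trapezoid to a convex hexagon by adding the vertices $y_\pm=(\pm(1+\theta/2),-1)$. Along the segment $y_-y_+$, which will become $g''_v$, attach a triangular chamber with third vertex $q=(0,-5/\theta)$. Grow a second pocket at the right corner, using the line $x=1+\theta$. Its axis is the direction of the far input, and the directions from that corner to $y_-$ and $y_+$ are positive for it. Its mouth will become $g'_v$.
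\end{itemize}
Everything attached to a first pocket is built in that pocket's coordinates and shrinks with it. Thus second pockets have size proportional to $\delta^2$, and none of the numbers $\eta$ depends on $\delta$. For small $\delta$ the chambers form a simple polygon.

\medskip\noindent\emph{Heavy sides.}
Give each future gate a \emph{focus}. For a variable it is the point of the top side of the first chamber directly above the node. For any other mouth it is the target of the input whose direction is the axis. For $g''_v$ it is the left corner of the second pocket of $v$.

Take the segment from the midpoint of the future gate to its focus, and extend it past the focus by a fraction $\delta'$ of its length, to a point $f$. Let the quadrilateral of the gate be the thin trapezoid between the future gate and its image under dilation by $1+\delta''$ about $f$. Reattach the chamber that lies farther from $f$ to this image, by moving two of its vertices. The heavy sides then lie on lines through $f$, and the kernel is an open cone with apex $f$ that contains the focus. The outer wing is the one containing the focus. The side $A$ is the one at the left end of a mouth, or at $y_+$ in the case of $g''_v$.

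\medskip\noindent\emph{The beams in the inner wings.}
View a pocket in its own coordinates as $\delta\to0$. Its focus recedes to infinity in the direction of the axis, so on bounded regions the kernel of its gate tends to the strip $|x|<1$. By (P1) this strip stays clear of the corners and of any pocket grown there, and it is stopped by the bottom side of the trapezoid. The only exception is the first pocket of an \Disj{}. There the strip continues between $y_-$ and $y_+$ into the triangle, where it contains $q$ and no other vertex. This is the second key of $g_v$.

In the same coordinates, the kernel of $g''_v$ tends to the cone spanned by $y_-$ and $y_+$ from the right corner. At the height of $q$, the line through that corner and $y_+$ has abscissa
\[
1+\frac\theta2-\frac\theta2\cdot\frac{5/\theta-1}{1-\eta}\le\theta-\frac32<0.
\]
So $q$ is behind the side $A$ of $g''_v$ and in front of its side $B$. The beam of $g''_v$ is therefore stopped by the side $y_-q$, and contains no inner vertex. The mouth of the first pocket is behind $B$ and in front of $A$. Hence every segment from $g_v$ to $q$ passes through $g''_v$ and needs it open.

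\medskip\noindent\emph{The beams in the outer wings.}
Consider a segment from a gate to its focus, and a pocket that it should enter or leave according to the table. In the coordinates of that pocket, the segment tends to a ray from one of the corners. The direction of the ray is one of those for which the pocket was built or, if the segment starts at $g''_v$, lies between two positive ones. By (P2) the segment crosses the mouth away from its endpoints. Between mouths it stays inside convex chambers.

Consequently the triangle spanned by a gate and its focus lies in the polygon, and touches the boundary only at the gate and at the focus. For small $\delta'$ and $\delta''$, the outer part of the beam therefore meets no heavy side and contains no vertex other than the focus. The focus is a vertex, and hence a key, except in the case of a variable.

It remains to check the needed states and (R2). When one of these segments crosses a mouth, its inner endpoint is at or next to a corner, outside the strip. Its outer endpoint is off the line of the axis, on the side opposite that corner, and at the scale of this endpoint the lines of both heavy sides tend to the line of the axis. So the segment needs the gate open if the corner is the left one, and shut if it is the right one. This agrees with the table.

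Now suppose that a route contains $h_i$ and later $h_j$. One possibility is that $h_i$ belongs to the node where the route starts. Then $h_j$ and the key both tend to another node, which is off the axis of $h_i$. The other possibility is that $h_i$ and $h_j$ are the two gates of an \Conj{}. Then, in the coordinates of the first pocket, $h_j$ and the key both tend to its left corner. In both cases (R2) holds.

\medskip\noindent\emph{Coordinates.}
All coordinates are polynomials of bounded degree in $\delta,\delta',\delta''$, with rational coefficients of polynomial length. The properties above are determined by the orientations of triples of constructed points. All these orientations take their limiting signs when $\delta=2^{-L}$, $\delta'=\delta^C$, and $\delta''=\delta^{C^2}$, for a suitable constant $C$ and a suitable $L$ polynomial in $k$.
\end{proof}

\section{Formulas and flip distance}

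Let $\varphi$ be a formula of length $m$ in conjunctive normal form, with nonempty clauses and no literal repeated within a clause. Let $N\ge2$ be a power of two, and let $G$ be the graph of Lemma~\ref{lem:robust}. We build a circuit whose variables are those of $\varphi$ and one more, $x_0$. The variables are followed by $N$ \emph{rounds} of nodes. Below, a conjunction or disjunction means a chain of \Conj{} or \Disj{} nodes, or a \Copy{} if there is only one operand, and unspecified signs are $+1$. Round $t$ consists of:
\begin{enumerate}
\item A conjunction $s_t$ of the nodes $d_{t'}$, defined in step 5, over all edges $t'\to t$ of $G$. If there are no such edges, $s_t$ is a \Copy{} of $x_0$ with sign $-1$.
\item Two \Copy{} nodes with input $s_t$, one of each sign.
\item For each literal $\lambda$ of $\varphi$, an \Conj{} node with the sign of $\lambda$. Its near input is the variable of $\lambda$, and its far input is the copy of $s_t$ with the same sign.
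\item For each clause, the disjunction of the nodes for its literals.
\item The conjunction $d_t$ of the nodes for the clauses.
\item A \Copy{} $o_t$ of $d_t$, the \emph{output} of the round.
\end{enumerate}
Let $P$ be the gated polygon given by Lemma~\ref{lem:polygon}, and put $\mu=m+\log^5N$. Then $P$ has $M=O(N\mu)$ vertices and $P^N$ has $O(N^2\mu)$ vertices. Let $T$ be the standard triangulation in which all gates are shut. Let $U$ be the one in which the gates of the $N$ outputs are open and all other gates are shut.

\begin{lemma}
\label{lem:yes}
If $\varphi$ is satisfiable, the flip distance between $T^N$ and $U^N$ is $O(N^2\mu^2)$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, with $x_0$ false. Open the gates of the true variables, using $N^2$ flips each by Lemma~\ref{lem:lift}. Under this assignment every $s_t$, $d_t$, and $o_t$ evaluates to true. Visit the true non-variable nodes in order, and open their entrances by Lemma~\ref{lem:switch} as follows. For a \Copy{}, open $g_v$. For an \Conj{}, open $g_v$ and then $g'_v$. For an \Disj{} whose near input is true, open $g_v$ using its first key. For any other true \Disj{}, open $g'_v$, then $g''_v$, and then $g_v$ using its second key. In each case the table shows that the gates of the route are in their specified states.

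Now undo all of these changes in reverse order, except those of the outputs. This is possible because no route contains the gate of an output. The result is $U^N$, and the number of flips is $O(mN^2+M(M+N))=O(N^2\mu^2)$.
\end{proof}

\begin{lemma}
\label{lem:no}
If $\varphi$ is unsatisfiable, the flip distance between $T^N$ and $U^N$ is at least $N^3/4$.
\end{lemma}

\begin{proof}
Let $T_0,\dots,T_L$ be a flip sequence from $T^N$ to $U^N$. For each gate $g=(A,B)$ of $P$, choose a part $\alpha_g$ of $A$ and a part $\beta_g$ of $B$. Let $D$ be the number of flips in the sequence that are direct for one of the gates $(\alpha_g,\beta_g)$. We will show that $D\ge N/4$ for every such choice. This proves the lemma. Indeed, if the parts are chosen independently and uniformly, then any one flip is counted with probability at most $1/N^2$, since its quadrilateral can belong to at most one pair of parts of one gate. Thus $L/N^2\ge\mathbb{E}[D]\ge N/4$.

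Call a variable $v$ \emph{true} at time $i$ if the apex of $\alpha_{g_v}$ in $T_i$ is in the outer wing, and \emph{false} otherwise. The gate of a variable has no key. So by Lemma~\ref{lem:wing} its value changes only at direct flips. By Lemma~\ref{lem:block}, the variable is true whenever an edge of $T_i$ needs its gate open, and false whenever an edge needs it shut.

For any other gate $g$, let $\tau(g)$ be the first time at which the apex of $\alpha_g$ is a key or is in the outer wing, with $\tau(g)=\infty$ if this never happens. Then $\tau(g)>0$. Suppose that $\tau(g)$ is finite and that no flip is direct for $(\alpha_g,\beta_g)$. By Lemma~\ref{lem:wing}, the apex at time $\tau(g)$ is a key. The edges joining it to $\alpha_g$ pass through all the gates on the route of that key. Lemma~\ref{lem:block} then gives two conclusions:
\begin{itemize}
\item every non-variable gate $h$ that this route needs open has $\tau(h)\le\tau(g)$;
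\item if the route ends at the entrance of a variable, then the literal that it reads is true at time $\tau(g)$.
\end{itemize}

For a non-variable node $v$, let $\tau(v)$ be the value of $\tau$ for the last gate of its entrance. Call a round \emph{clean} if no flip is direct for the chosen parts of any of its gates. Let $v$ be a node of a clean round with $\tau(v)$ finite. Applying the two conclusions to the table, we find the following.
\begin{itemize}
\item If $v$ is a \Copy{} or an \Conj{}, then each non-variable input $w$ has $\tau(w)\le\tau(v)$. For the far input of an \Conj{}, this follows from $\tau(w)\le\tau(g_v)\le\tau(g'_v)$.
\item If $v$ is the node for a literal $\lambda$, then $\lambda$ is true at time $\tau(v)$.
\item If $v$ is an \Disj{}, then some input $w$ has $\tau(w)\le\tau(v)$. If the first key is used, this is the near input. Otherwise the far input satisfies $\tau(w)\le\tau(g'_v)\le\tau(g''_v)\le\tau(g_v)$.
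\end{itemize}

Let round $t$ be clean. Its output is open in $U$, so $\tau(o_t)$ is finite, and therefore so is $\tau(d_t)$. Every clause then has a literal whose node $v$ satisfies $\tau(s_t)\le\tau(v)\le\tau(d_t)$, and that literal is true at time $\tau(v)$. If no variable changed its value during the interval
\[
I_t=[\tau(s_t),\tau(d_t)],
\]
then the values of the variables would satisfy $\varphi$. So during $I_t$ some flip is direct for the gate of a variable. In addition, $\tau(d_{t'})\le\tau(s_t)$ for every edge $t'\to t$ of $G$. Hence, along a path of clean rounds in $G$, the intervals $I_t$ follow one another and share no flips.

Suppose that $D<N/4$. Each direct flip spoils at most one round, so more than $3N/4$ rounds are clean. By Lemma~\ref{lem:robust} they contain a path of at least $N/2$ rounds. Each round of the path contributes a different direct flip, so $D\ge N/2$, a contradiction.
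\end{proof}

\begin{theorem}
\label{thm:main}
For every $\varepsilon>0$, it is NP-hard to approximate the flip distance between two triangulations of an $n$-vertex simple polygon within a factor of $n^{1/2-\varepsilon}$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1/2$. Given $\varphi$, let $N$ be the least power of two that is at least $m^{4/\varepsilon}$. Then $P^N$, $T^N$, and $U^N$ can be constructed in polynomial time, and $\mu=O(N^{\varepsilon/4})$. The ratio between the bounds of Lemmas~\ref{lem:no} and~\ref{lem:yes} is
\[
\Omega(N/\mu^2)=\Omega(N^{1-\varepsilon/2}).
\]
The polygon has $n=O(N^2\mu)$ vertices, so $n^{1/2-\varepsilon}=O(N^{1-2\varepsilon}\mu^{1/2})=O(N^{1-\varepsilon})$. For all sufficiently long formulas, an estimate of the flip distance within this factor therefore decides whether $\varphi$ is satisfiable.
\end{proof}

\section{General position and estimating flip distance}
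\label{sec:general}

Unlike the large point sets without empty pentagons in~\cite{Epp}, our polygons do not depend on collinearities.

\begin{theorem}
Theorem~\ref{thm:main} holds for simple polygons with no three collinear vertices. For such polygons with $c$ convex vertices, and for every $\varepsilon>0$, it is also NP-hard to approximate flip distance within a factor of $c^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
Move the $j$th subdivision point of each heavy side into the polygon, by a small multiple of $j(N-j)$ in a fixed direction for that side. All subdivision points become reflex vertices. Then number all the vertices, and move the $j$th one by a much smaller multiple of $(j,j^2)$. This removes all collinear triples. As in Lemma~\ref{lem:polygon}, the multipliers can be chosen with polynomial length so that every nonzero orientation is preserved.

The flip sequence of Lemma~\ref{lem:yes} uses only nondegenerate triangles and strictly convex quadrilaterals, so it remains valid. For Lemma~\ref{lem:no}, each pair $(\alpha_g,\beta_g)$ is still a gate, and it acquires no new keys. The other vertices on the chain of $\alpha_g$ are now behind $\alpha_g$, and similarly for $\beta_g$. Any remaining vertex that was not a key was either outside the closed kernel, or hidden by a side crossing the whole kernel, and both conditions survive a small perturbation. The segments to the keys pass through the same gates and need the same states. Lemmas~\ref{lem:wing} and~\ref{lem:block} apply to any simple polygon, so the proof of Lemma~\ref{lem:no} is unchanged.

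The perturbed polygon has $c\le M=O(N\mu)$ convex vertices. Thus $c^{1-\varepsilon}=O(N^{1-3\varepsilon/4})$, which is again asymptotically smaller than the ratio $\Omega(N^{1-\varepsilon/2})$.
\end{proof}

These results limit how far the methods of~\cite{Epp} can be extended once pentagons are allowed. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time labeling of the triangulations of simple polygons by bitvectors can make Hamming distance agree with flip distance to within a factor of $n^{1/2-\varepsilon}$. Likewise, the matching bound of~\cite{Epp}, applied to the diagonals of a polygon, must sometimes underestimate the distance by more than this factor, and so must any other lower bound computable in polynomial time.

The exponent $1/2$ in our reduction comes from a balance between two quantities. The number of rounds limits the gap, and so does the number of parts in a heavy side, since a direct switch costs only that many times more than a switch using a key. The size of the polygon is roughly the product of the two. We leave open whether the exponent can be raised, or whether flip distance in simple polygons can be approximated within a factor of about $\sqrt n$.

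\end{document}
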